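\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\EG}{\underline{E}G}
\newcommand{\bs}{\backslash}
\newcommand{\Pc}{\mathcal P}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{eg}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

\title{Character theory for infinite groups by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

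\begin{document}

\begin{abstract}
L\"uck, Patchkoria and Schwede computed the localized Morava $E$-theory and the
Morava $K$-theory Euler characteristic of $BG$ for every discrete group $G$ with
a finite model for $\EG$. We prove their theorems by one induction on the order
of stabilizers. The proof uses no orbispaces and no descent, and it does not
assume the theorems of Hopkins, Kuhn and Ravenel for finite groups. The inductive
step is that passing to the projective space of a $d$-dimensional representation
multiplies both sides by $d$, and that this factor can be cancelled.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper gives a short and self-contained proof of the character theorem of
L\"uck, Patchkoria and Schwede \cite{LPS} for infinite discrete groups, and of the
two Euler characteristic formulas that accompany it.

We first recall the setting. Fix a prime $p$ and a height $n\geq1$, and let $K(n)$
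and $E$ be the corresponding Morava $K$-theory and $E$-theory. For a group $G$, let
$G_{n,p}$ be the $G$-set, under conjugation, of commuting tuples
$g=(g_1,\dots,g_n)$ of elements of $p$-power order. We write $C(g)$ for the
centralizer of a tuple. Hopkins, Kuhn and Ravenel \cite{HKR} constructed a rational
$E^*$-algebra $L=L(E^*)$ and showed, for finite $G$, that $L\otimes_{E^*}E^*(BG)$ is
the ring of $L$-valued functions on $G\bs G_{n,p}$. They also showed that the Euler
characteristic
\[
\chi_{K(n)}(BG)=\dim_{K(n)^*}K(n)^{\mathrm{even}}(BG)-\dim_{K(n)^*}K(n)^{\mathrm{odd}}(BG)
\]
is the cardinality of that set. For infinite groups, each conjugacy class
contributes the whole rational cohomology of its centralizer.\smallskip

{\bf The results.}
The following are the three main theorems of \cite{LPS}. In each of them, $G$ is a
discrete group whose classifying space for proper actions $\EG$ has a model with
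finitely many equivariant cells.\smallskip

{\bf Theorem A.} {\em The graded vector space $K(n)^*(BG)$ has finite dimension, and
\[ \chi_{K(n)}(BG)=\sum_{[g]\in G\bs G_{n,p}}\chi_\mQ(BC(g)). \]}

{\bf Theorem B.} {\em The character map is an isomorphism
\[ L\otimes_{E^*}E^*(BG)\ \cong\ \prod_{[g]\in G\bs G_{n,p}}H^*(BC(g);L). \]}

{\bf Theorem C.} {\em If all torsion in $G$ is $p$-primary, then
\[ \chi_{K(n)}(BG)=\sum_{[g]\in G\bs G_{n+1,p}}\chi_{\orb}(BC(g)). \]}

Here $\chi_\mQ$ and $\chi_{\orb}$ are the rational and the orbifold Euler
characteristic. We prove all three statements for arbitrary finite proper
$G$-CW-complexes, and the third without the hypothesis on torsion; see
Corollaries \ref{cor:A} and \ref{cor:B} and Theorem \ref{thm:C}.\smallskip

{\bf Cancellation.}
The known proof of Theorem B has two layers. The upper one, in \cite{LPS}, uses
orbispaces to reduce to finite groups, where it quotes \cite[Theorem C]{HKR}. The
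lower one, in \cite{HKR}, reduces from finite to abelian groups by complex oriented
descent: one takes a flag manifold $Y$ and shows, for each of the two cohomology
theories being compared, that its value on a point is the equalizer of two maps
from its value on $Y$ to its value on $Y\times Y$. An account is given in
\cite{StapIntro}.

We replace both layers by the following argument. Induction over equivariant cells
reduces any proper action to its stabilizers, so consider a smallest finite group
$H$ for which the theorem fails. A Vandermonde determinant shows that $H$ is not
abelian. So $H$ has an irreducible representation $V$ of dimension $d\geq2$. The
projective space $P(V)$ has only proper subgroups as stabilizers, so the theorem
holds for $P(V)$. Now let $R\to S$ be the character map of $H$. The character map
of $P(V)$ goes from a free $R$-module of rank $d$ to a free $S$-module of rank $d$,
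and it is bijective. Since $d$ generators of a free $S$-module of rank $d$ form a
basis, it is a sum of $d$ copies of $R\to S$. So $R\to S$ is bijective after all.

The same induction, with division by $d$ as its last step, proves Theorem A.
Theorem C then follows from the class equation. The inputs are the projective
bundle theorem, the cohomology of cyclic groups, the Chern character, and the
existence of an equivariant cell structure on $P(V)$. The finite group case, and
Ravenel's theorem \cite{Rav} that $K(n)^*(BH)$ is finite-dimensional, come out of
the proof.\smallskip

{\bf Organization.}
Section \ref{sec:induction} sets up the induction. We apply it to Morava $K$-theory
in Section \ref{sec:K} and to the character map in Section \ref{sec:E}; these two
sections are independent of each other. Section \ref{sec:orb} treats the orbifold
Euler characteristic.\smallskip

{\bf Related work.}
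The fixed point space $F(X)$ used below and the Vandermonde argument for abelian
groups are due to Hopkins, Kuhn and Ravenel. For Euler characteristics, dividing by
the rank of a flag bundle is also their strategy \cite[Section 4]{HKR}. What we add
is that the character map itself allows such a cancellation, so that descent can be
dropped, and that a single induction then covers finite and infinite groups. We have
not found this argument in the literature.

Shrinking stabilizers with flag manifolds goes back to Quillen \cite{Quillen}.
Saadeto\u{g}lu \cite{Saa} uses the projective space of an irreducible
representation to prove a version of Artin's induction theorem. The description of
the character map by translation groupoids follows Stapleton \cite{Stap,StapIntro},
and Lurie \cite{Lurie} develops character theory in much greater generality.
A cellular reduction of Theorem A to finite groups is already in
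\cite[Remark 2.8]{LPS}, and \cite[Remark 3.6]{LPS} sketches a second route to
Theorem B through equivariant Chern characters. Both of these rely on the theorems
of \cite{HKR}. The height one case originates in work of Adem \cite{Adem} and L\"uck
\cite{Lueck}. For a recent application of Theorem B, see Heuts and Patchkoria
\cite{HP}.

\section{Proper actions and projective spaces}\label{sec:induction}

In this section we collect the facts about fixed points and projective spaces that
we need, and we state the induction principle.

Groups are discrete and spaces are compactly generated. A $G$-CW-complex is
{\em finite proper} if it has finitely many equivariant cells $G/H\times D^m$, each
with $H$ finite. We write $X_{hG}$ for the homotopy orbit space of $X$, modeled as
the classifying space of the translation groupoid. For a tuple $g$ in $G$, the
subspace fixed by all of its entries is denoted $X^g$.

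\begin{construction}[The fixed point space]\label{con:F}
For a $G$-space $X$ we set
\[ F(X)=\{(g,x)\in G_{n,p}\times X : x\in X^g\}, \]
with the diagonal $G$-action. As a $G$-space this is the disjoint union of the spaces
$G\times_{C(g)}X^g$ for $[g]\in G\bs G_{n,p}$. Therefore
\begin{equation}\label{eq:split}
F(X)_{hG}\ \simeq\ \coprod_{[g]\in G\bs G_{n,p}}(X^g)_{hC(g)}.
\end{equation}
For a subgroup $H$ there is an isomorphism of $G$-sets
\begin{equation}\label{eq:orbit}
F(G/H)\ \cong\ G\times_H H_{n,p},\qquad (g,\gamma H)\longmapsto[\gamma,\gamma^{-1}g\gamma].
\end{equation}
Let $X$ be a finite proper $G$-CW-complex. Fixed points commute with attaching
cells, so a cell $G/H\times D^m$ of $X$ contributes $(G\times_HH_{n,p})\times D^m$
to $F(X)$. Hence $F(X)$ is again a finite proper $G$-CW-complex. It follows that
only finitely many summands of \eqref{eq:split} are non-empty, and that each $X^g$
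is a finite proper $C(g)$-CW-complex.

Suppose that $X$ is a finite model for $\EG$. Then $X^g$ is a model for
$\underline{E}C(g)$, since $g$ and any finite subgroup of $C(g)$ together generate a
finite group. In particular $X$ and $X^g$ are contractible, and
\begin{equation}\label{eq:EG}
X_{hG}\simeq BG,\qquad (X^g)_{hC(g)}\simeq BC(g).
\end{equation}
\end{construction}

Suppose that $X$ arises from $X'$ by attaching a cell $G/H\times D^m$. The
characteristic map is an $H$-map $(D^m,S^{m-1})\to(X,X')$, where $H$ acts trivially
on the disc. By excision, \eqref{eq:orbit} and suspension, it induces isomorphisms
\begin{equation}\label{eq:cell}
\begin{aligned}
h^*(X_{hG},X'_{hG})&\cong h^{*-m}(BH),\\
h^*(F(X)_{hG},F(X')_{hG})&\cong h^{*-m}((H_{n,p})_{hH})
\end{aligned}
\end{equation}
in every cohomology theory $h$. Classifying spaces of finite groups are rationally
acyclic. So for finite proper $X$, the total rational cohomology of $X_{hG}$ is
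finite-dimensional, and
\begin{equation}\label{eq:count}
\chi_\mQ(X_{hG})=\sum_\sigma(-1)^{\dim\sigma}=\chi_\mQ(G\bs X),
\end{equation}
where $\sigma$ runs over the equivariant cells.

The theories $K(n)$ and $E$ are complex oriented, with formal group laws of height
$n$. Their coefficients are $K(n)^*=\mathbb F_p[v_n^{\pm1}]$ and $E^*=E^0[u^{\pm1}]$,
where $E^0=W(\mathbb F_{p^n})[[u_1,\dots,u_{n-1}]]$ and $u$ has degree $-2$. We use
two standard calculations.\smallskip

{\em Projective bundles.}
Let $h$ be $K(n)$, $E$ or rational cohomology, and let $\xi$ be a complex vector
bundle of rank $d\geq1$ over a CW-complex $B$. Then $h^*(P(\xi))$ is free over
$h^*(B)$ on $1,x,\dots,x^{d-1}$, where $x$ is the Euler class of the tautological
line bundle. This is the Leray--Hirsch theorem; see
\cite[Chapters 15 and 16]{Switzer}.\smallskip

{\em Abelian groups.}
Let $h$ be $K(n)$ or $E$, let $C$ be cyclic of order $m$, and put $q=|C_{n,p}|$.
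Let $x\in h^2(BC)$ be the Euler class of a faithful character. Then
\begin{equation}\label{eq:cyclic}
h^*(BC)=h^*[[x]]/([m](x))\quad\text{is free over $h^*$ on }1,x,\dots,x^{q-1}.
\end{equation}
Indeed, $BC$ is a circle bundle over $\CP^\infty$ whose Euler class $[m](x)$ is not a
zero divisor, so the Gysin sequence gives the presentation. As the height is $n$,
the series $[m](x)$ is a unit multiple of $x^q$ for $K(n)$, and also for $E$ modulo
the maximal ideal of $E^0$. Weierstrass preparation (over $E^0$, in the variable
$ux$) then gives the basis. Compare \cite[Section 5]{HKR}.

Since $h^*(BC)$ is finitely generated and free, the cross product
\begin{equation}\label{eq:kunneth}
h^*(BC)\otimes_{h^*}h^*(Y,Y')\longrightarrow h^*(BC\times Y,BC\times Y')
\end{equation}
is a map of additive cohomology theories on CW-pairs. It is bijective for a point,
and hence always. By induction, for a product $A$ of finite cyclic groups, $h^*(BA)$
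is free on the products of the bases \eqref{eq:cyclic}, and \eqref{eq:kunneth} is
bijective for $A$ as well. This basis has $|A_{n,p}|$ elements, all of even
degree.\smallskip

A closed smooth manifold with a smooth action of a finite group $H$ has the structure
of a finite $H$-CW-complex \cite{Illman}. We apply this to projective spaces of
complex representations.

\begin{lemma}\label{lem:P}
Let $V$ be a complex representation of a finite group $H$, of dimension $d\geq1$.
\begin{enumerate}[\em (i)]
\item For $h=K(n)$ and $h=E$, the $h^*(BH)$-module $h^*(P(V)_{hH})$ is free on $d$
generators of even degree.
\item For each $g\in H_{n,p}$, the rational cohomology of $(P(V)^g)_{hC(g)}$ lies in
even degrees and has total dimension $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $P(V)_{hH}$ is a projective bundle over $BH$. For (ii), write
$V=\bigoplus V_\lambda$ as the sum of the non-zero joint eigenspaces of
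$g_1,\dots,g_n$. A line is fixed by $g$ precisely when it lies in one of them, so
$P(V)^g=\coprod P(V_\lambda)$. The centralizer preserves each $V_\lambda$. Hence
$(P(V)^g)_{hC(g)}$ is a disjoint union of projective bundles over the rationally
acyclic space $BC(g)$, and the ranks $\dim V_\lambda$ add up to $d$.
\end{proof}

\begin{prop}[Induction principle]\label{prop:induction}
Let $\Pc(G,X)$ be a statement about a group $G$ and a finite proper $G$-CW-complex
$X$. Assume the following.
\begin{enumerate}[\em (a)]
\item If $\Pc(H,*)$ holds for every stabilizer $H$ of $X$, then $\Pc(G,X)$ holds.
\item $\Pc(A,*)$ holds for every finite abelian group $A$.
\item For a non-zero complex representation $V$ of a finite group $H$, the statement
$\Pc(H,P(V))$ implies $\Pc(H,*)$.
\end{enumerate}
Then $\Pc(G,X)$ holds for all $G$ and $X$.
\end{prop}

\begin{proof}
By (a) it is enough to prove $\Pc(H,*)$ for finite $H$, and we induct on the order.
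By (b) we may assume that $H$ is not abelian. Then it has an irreducible
representation $V$ of dimension at least two. No line in $V$ is invariant, so all
stabilizers of $P(V)$ are proper subgroups. The inductive hypothesis and (a) give
$\Pc(H,P(V))$, and (c) gives $\Pc(H,*)$.
\end{proof}

\section{Morava \texorpdfstring{$K$}{K}-theory Euler characteristics}\label{sec:K}

Our first application of the induction principle is numerical.

\begin{theorem}\label{thm:A}
For every finite proper $G$-CW-complex $X$, the graded vector space
$K(n)^*(X_{hG})$ has finite dimension, and
\[ \chi_{K(n)}(X_{hG})=\chi_\mQ(F(X)_{hG}). \]
\end{theorem}

\begin{proof}
We check the hypotheses of Proposition \ref{prop:induction}. For a finite group $H$
acting on a point, the right hand side is $|H\bs H_{n,p}|$ by \eqref{eq:split}.

(a) Attach the cells of $X$ one at a time. By \eqref{eq:cell} and the long exact
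sequence, attaching $G/H\times D^m$ preserves finite-dimensionality. It changes the
left hand side by $(-1)^m\chi_{K(n)}(BH)$ and the right hand side by
$(-1)^m|H\bs H_{n,p}|$. These agree by assumption.

(b) We have seen that $K(n)^*(BA)$ is even and of dimension $|A_{n,p}|$.

(c) Let $d=\dim V$. By Lemma \ref{lem:P} (i), $K(n)^*(P(V)_{hH})$ is a sum of $d$ even
shifts of $K(n)^*(BH)$. So the latter has finite dimension. Using also
\eqref{eq:split} and Lemma \ref{lem:P} (ii), we get
\[
d\cdot\chi_{K(n)}(BH)=\chi_{K(n)}(P(V)_{hH})=\chi_\mQ(F(P(V))_{hH})=d\cdot|H\bs H_{n,p}|.
\]
Now divide by $d$.
\end{proof}

\begin{cor}\label{cor:A}
For every finite proper $G$-CW-complex $X$ and every $m\geq1$,
\begin{align*}
\chi_{K(n)}(X_{hG})&=\sum_{[g]\in G\bs G_{n,p}}\chi_\mQ\big((X^g)_{hC(g)}\big),\\
\chi_{K(m+n)}(X_{hG})&=\sum_{[g]\in G\bs G_{n,p}}\chi_{K(m)}\big((X^g)_{hC(g)}\big).
\end{align*}
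In particular, Theorem A holds.
\end{cor}

\begin{proof}
The first formula combines Theorem \ref{thm:A} with \eqref{eq:split}. For $X=\EG$ it
is Theorem A, by \eqref{eq:EG}. Write $F_n$ for $F$ to record the height.
Concatenation of tuples identifies $F_m(F_n(X))$ with $F_{m+n}(X)$. So
Theorem \ref{thm:A} at heights $m+n$ and $m$ gives
$\chi_{K(m+n)}(X_{hG})=\chi_{K(m)}(F_n(X)_{hG})$, which is the second formula.
\end{proof}

\begin{eg}
Let $p=2$, and let $V$ be the two-dimensional irreducible representation of the
quaternion group $Q_8$. The group acts on $P(V)=S^2$ through the half-turns about
three perpendicular axes. Three orbits have stabilizer $\mZ/4$, and all others have
stabilizer $\mZ/2$. The orbit space is a sphere, so the cells of the second kind have
signed count $2-3=-1$. The inductive step thus reads
$2\cdot\chi_{K(n)}(BQ_8)=3\cdot4^n-2^n$.
\end{eg}

\section{Character theory for proper actions}\label{sec:E}

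We now recall the ring $L$ and the character map, and then run the same induction
with modules in place of numbers.

\begin{construction}[The ring $L$]
Put $\Lambda_k=(\mZ/p^k)^n$. Form $\colim_kE^*(B\Lambda_k)$ along the projections
$\Lambda_{k+1}\to\Lambda_k$, and invert the Euler classes $e(\mu)$ of all non-trivial
characters $\mu\colon\Lambda_k\to U(1)$. The result is $L=L(E^*)$, and we write
$\varphi_k\colon E^*(B\Lambda_k)\to L$ for the canonical map. The ring $L$ is even,
and hence commutative. As a localization of a sequential colimit of free modules, it
is flat over $E^*$.

For large $k$, a tuple $g\in H_{n,p}$ defines a homomorphism $\Lambda_k\to H$ that
sends the standard generators to $g_1,\dots,g_n$. We denote it by $g$ as well. The
{\em value} of a class $a\in E^*(BH)$ at $g$ is
\[ a(g)=\varphi_k\big((Bg)^*a\big)\in L, \]
which does not depend on $k$.
\end{construction}

\begin{lemma}\label{lem:L}
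\begin{enumerate}[\em (i)]
\item Let $x$ be the Euler class of a faithful character of a finite cyclic group
$C$. If $g\neq g'$ in $C_{n,p}$, then $x(g)-x(g')$ is a unit of $L$.
\item The ring $L$ is a $\mQ$-algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Composing $g$ and $g'$ with the faithful character gives distinct characters
$\mu$ and $\nu$ of $\Lambda_k$. The formal difference of $y$ and $z$ in
$E^*(\CP^\infty\times\CP^\infty)=E^*[[y,z]]$ vanishes for $y=z$, so it is divisible by
$y-z$. Pulling back to $B\Lambda_k$ shows that $e(\mu)-e(\nu)$ divides
$e(\mu\nu^{-1})$. Hence $x(g)-x(g')$ divides a unit of $L$.

(ii) All primes other than $p$ are invertible in $E^0$. By Weierstrass preparation,
$[p](t)=f(t)w(t)$, where $f$ is a monic polynomial of degree $p^n$ and $w$ is an
invertible power series. For $C=\mZ/p$, the $p^n$ elements $x(g)$ are roots of $f$ by
\eqref{eq:cyclic}, and their differences are units. So $f(t)=\prod_g(t-x(g))$ in
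$L[t]$. The trivial tuple gives the root $0$ and the other roots are units, so $f'(0)$
is a unit of $L$. Therefore so is $p=f'(0)w(0)$.
\end{proof}

Because $L$ is rational, we have the Chern character
$\ch\colon E^*(Y)\to H^*(Y;L)$, whose target in degree $m$ is
$\prod_iH^i(Y;L^{m-i})$. It is the multiplicative transformation of cohomology
theories, obtained from rationalization, that is given on a point by $E^*\to L$; see
\cite{Dold}.

\begin{construction}[The character map]\label{con:char}
Let $X$ be a finite proper $G$-CW-complex. Choose $k$ so that $p^k$ kills every
element of $p$-power order in every stabilizer. A point $(g,x)$ of $F(X)$ then gives
a homomorphism $g\colon\Lambda_k\to G$ whose image fixes $x$. We define
\[ \ev\colon B\Lambda_k\times F(X)_{hG}\longrightarrow X_{hG} \]
as the realization of the following continuous functor of groupoids. It sends the
object $(g,x)$ to $x$, and it sends the morphism
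$(\lambda,\gamma)\colon(g,x)\to(\gamma g\gamma^{-1},\gamma x)$ to
$\gamma\cdot g(\lambda)\colon x\to\gamma x$. Composition is respected because
\[
\gamma'\cdot(\gamma g\gamma^{-1})(\lambda')\cdot\gamma\cdot g(\lambda)
=\gamma'\gamma\cdot g(\lambda'+\lambda).
\]
The {\em character map}
\[ \Phi_X\colon L\otimes_{E^*}E^*(X_{hG})\longrightarrow H^*(F(X)_{hG};L) \]
is the $L$-linear extension of the composite
\begin{align*}
E^*(X_{hG})\ \xrightarrow{\ \ev^*\ }\ &E^*(B\Lambda_k\times F(X)_{hG})\\
\cong\ &E^*(B\Lambda_k)\otimes_{E^*}E^*(F(X)_{hG})
\ \xrightarrow{\ \varphi_k\cdot\,\ch\ }\ H^*(F(X)_{hG};L).
\end{align*}
Increasing $k$ precomposes $\ev$ with the projection of the groups $\Lambda_k$, so it
does not change $\Phi_X$. Each of the three displayed maps is a ring homomorphism,
is defined for pairs, and commutes with connecting homomorphisms. Each is natural for
$H$-maps $Y\to X$, where $H\leq G$ and $Y$ is a finite proper $H$-CW-complex. So $\Phi$
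has these properties too.

For $X=\EG$, the restriction of $\ev$ to $B\Lambda_k\times BC(g)$ is induced by the
homomorphism $(\lambda,\gamma)\mapsto\gamma\cdot g(\lambda)$. Thus $\Phi_X$ is the map
of Theorem B, as defined in \cite[Construction 3.1]{LPS}. For a finite group $H$
acting on a point, restriction to the base point identifies $H^*(BC(g);L)$ with $L$,
and the character map becomes
\begin{equation}\label{eq:point}
\Phi_*\colon L\otimes_{E^*}E^*(BH)\longrightarrow\prod_{[g]\in H\bs H_{n,p}}L,
\qquad \ell\otimes a\longmapsto(\ell\cdot a(g))_{[g]}.
\end{equation}
\end{construction}

The next observation takes the place of descent.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $f\colon R\to S$ be a ring homomorphism with $S$ commutative. Let $M$ be a free
$R$-module and $N$ a free $S$-module, both of the same finite rank $d\geq1$. If there
is an $R$-linear bijection $\psi\colon M\to N$, then $f$ is bijective.
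\end{lemma}

\begin{proof}
Let $m_1,\dots,m_d$ be a basis of $M$. The elements $\psi(m_i)$ generate $N$ over $S$.
So their coordinate matrix has a one-sided inverse, its determinant is a unit, and
they form a basis. Since $\psi(\sum r_im_i)=\sum f(r_i)\psi(m_i)$, these bases identify
$\psi$ with $f^{\oplus d}$.
\end{proof}

\begin{theorem}\label{thm:B}
The character map $\Phi_X$ is an isomorphism for every finite proper $G$-CW-complex $X$.
\end{theorem}

\begin{proof}
We check the hypotheses of Proposition \ref{prop:induction}.

(a) Let $X$ arise from $X'$ by attaching $G/H\times D^m$. Since $L$ is flat, $\Phi$ is a
map between the long exact sequences of the pair $(X,X')$. By naturality,
\eqref{eq:cell} identifies the map of relative terms with a shift of the map
\eqref{eq:point} for $H$, which is bijective by assumption. The claim follows from the
five lemma and induction on the number of cells.

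(b) For a cyclic group $C$, the matrix of \eqref{eq:point} in the basis
\eqref{eq:cyclic} is the square Vandermonde matrix with entries $x(g)^i$, for
$g\in C_{n,p}$ and $0\leq i<|C_{n,p}|$. Its determinant is a unit by
Lemma \ref{lem:L} (i). For a product of cyclic groups, the matrix in the product basis
is the Kronecker product of the matrices of the factors, so it is invertible as well.

(c) Let $d=\dim V$, and forget the gradings. Write $\Phi_*\colon R\to S$ for the map
\eqref{eq:point}, and $\Phi_{P(V)}\colon M\to N$ for the character map of $P(V)$. The
projection $P(V)\to*$ makes $M$ an $R$-module and $N$ an $S$-module, and $\Phi_{P(V)}$
is $R$-linear because $\Phi$ is natural and multiplicative. By Lemma \ref{lem:P} (i),
$M$ is free of rank $d$ over $R$. By \eqref{eq:split},
\[ N=\prod_{[g]\in H\bs H_{n,p}}H^*\big((P(V)^g)_{hC(g)};L\big), \]
and $S=\prod_{[g]}L$ acts factor by factor. Each factor is free of rank $d$ over $L$ by
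Lemma \ref{lem:P} (ii), so $N$ is free of rank $d$ over $S$. If $\Phi_{P(V)}$ is
bijective, then Lemma \ref{lem:cancel} shows that $\Phi_*$ is bijective.
\end{proof}

Substituting \eqref{eq:split} and \eqref{eq:EG} gives the main result.

\begin{cor}\label{cor:B}
For every finite proper $G$-CW-complex $X$, the character map is an isomorphism of
graded $L$-algebras
\[
L\otimes_{E^*}E^*(X_{hG})\ \cong\ \prod_{[g]\in G\bs G_{n,p}}H^*\big((X^g)_{hC(g)};L\big).
\]
The case $X=\EG$ is Theorem B.\qed
\end{cor}

\begin{remark}
The versions for compact orbispaces, \cite[Theorems 2.4 and 3.4]{LPS}, follow as well.
They compare the spaces $Y(1)$ and $\coprod_NY(\mZ_p^n/N)$ of an orbispace $Y$, where
$N$ runs over the subgroups of finite index. Both constructions preserve homotopy
pushouts, which are formed objectwise. By definition, compact orbispaces are built by
homotopy pushouts from the empty orbispace and the global classifying spaces of finite
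groups $H$. For the latter, sorting the homomorphisms $\mZ_p^n\to H$ by their kernels
identifies the two spaces with $BH$ and $F(*)_{hH}$, and the character map with
\eqref{eq:point}. So the case $X=*$ of Corollaries \ref{cor:A} and \ref{cor:B}, together
with the Mayer--Vietoris sequence, gives the general statements.
\end{remark}

\section{The orbifold Euler characteristic}\label{sec:orb}

It remains to rewrite Theorem \ref{thm:A} as a weighted count of cells.

\begin{defn}
The {\em orbifold Euler characteristic} of a finite proper $G$-CW-complex $X$ is
\[ \chi_{\orb}(G,X)=\sum_\sigma\frac{(-1)^{\dim\sigma}}{|G_\sigma|}, \]
where $\sigma$ runs over the equivariant cells and $G_\sigma$ is the stabilizer. If $G$
has a finite model for $\EG$, we put $\chi_{\orb}(BG)=\chi_{\orb}(G,\EG)$.
\end{defn}

This number depends only on the $G$-homotopy type. Indeed, let $X_r$ be the subcomplex
of points whose stabilizer has order at least $r$. Equivariant maps and homotopies
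preserve these subcomplexes, and
\[
\chi_{\orb}(G,X)=\sum_{r\geq1}\frac{\chi_\mQ(G\bs X_r)-\chi_\mQ(G\bs X_{r+1})}{r}.
\]
A torsion-free subgroup $\Gamma$ of finite index acts freely on $G/G_\sigma$ with
$[G:\Gamma]/|G_\sigma|$ orbits. So when such a subgroup exists, $\chi_{\orb}(BG)$ is
Wall's invariant $\chi_\mQ(B\Gamma)/[G:\Gamma]$ from \cite{Wall}. In general it is the
invariant used in \cite{LPS}; see Example 1.20 there.

Let $G_{n,p,+1}$ be the $G$-set of commuting tuples $(g_0,g_1,\dots,g_n)$ in which $g_0$
has finite order and the other entries have $p$-power order.

\begin{theorem}\label{thm:C}
For every finite proper $G$-CW-complex $X$,
\[ \chi_{K(n)}(X_{hG})=\sum_{[g]\in G\bs G_{n,p,+1}}\chi_{\orb}(C(g),X^g). \]
In particular, Theorem C holds.
\end{theorem}

\begin{proof}
For a finite proper $G$-CW-complex $Y$, consider the $G$-space
\[ I(Y)=\{(g_0,y)\in G\times Y : g_0y=y\}. \]
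As in \eqref{eq:orbit}, we have $I(G/H)\cong G\times_HH$, with $H$ acting on itself by
conjugation. So an $m$-cell of $Y$ with stabilizer $H$ contributes to $I(Y)$ one
$m$-cell for each conjugacy class $[a]$ of $H$, with stabilizer $C_H(a)$. The class
equation says that $\sum_{[a]}1/|C_H(a)|=1$. Together with \eqref{eq:count} this gives
\[ \chi_{\orb}(G,I(Y))=\chi_\mQ(Y_{hG}), \]
which is a form of Brown's formula \cite{Brown}.

Take $Y=F(X)$. The right hand side is $\chi_{K(n)}(X_{hG})$ by Theorem \ref{thm:A}. On the
left, $I(F(X))$ is the disjoint union of the $G$-spaces $G\times_{C(g)}X^g$ for
$[g]\in G\bs G_{n,p,+1}$. Inducing from $C(g)$ to $G$ changes neither the equivariant
cells nor their stabilizers, so the formula follows.

For $X=\EG$, the space $X^g$ is a finite model for $\underline{E}C(g)$, as in
Construction \ref{con:F}. If all torsion in $G$ is $p$-primary, then
$G_{n,p,+1}=G_{n+1,p}$, and we obtain Theorem C.
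\end{proof}

\end{document}
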